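\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\renewcommand{\theenumi}{\alph{enumi}}

\newcommand{\on}{\operatorname}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\mf}{\mathfrak}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\az}{\mathsf{a}}
\newcommand{\sz}{\mathsf{s}}
\newcommand{\tz}{\mathsf{t}}
\newcommand{\ez}{\mathsf{e}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sI}{\mathsf{I}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\sX}{\mathsf{X}}
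\newcommand{\Hol}{\on{Hol}}
\newcommand{\dist}{\on{dist}}
\newcommand{\p}{\partial}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}
\newcommand{\Ra}{\Rightarrow}
\newcommand{\rra}{\rightrightarrows}
\renewcommand{\subset}{\subseteq}

\begin{document}

\title{On the integration of Banach Lie algebroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which Banach Lie algebroids $A\Ra M$ integrate to Banach Lie groupoids. An integration exists if and only if the isotropy Lie algebras are enlargeable and the monodromy groups are locally uniformly discrete; for transitive $A$ over a connected base, it suffices to examine a single point. Nothing is assumed about the kernel or the range of the anchor, and $M$ need not be paracompact. The orbits of $A$ can fail to be manifolds, but we show that their second homotopy groups still govern the monodromy.
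\end{abstract}
\maketitle

\section{Introduction}
There are two classical ways in which Lie's Third Theorem breaks down. The first is the passage to infinite dimensions: van Est and Korthagen \cite{vEK} found in 1964 that a Banach Lie algebra need not be \emph{enlargeable}, that is, the Lie algebra of a Banach Lie group. The second is the passage from Lie algebras to Lie algebroids, where the first non-integrable example is due to Almeida and Molino \cite{AM}. For finite-dimensional Lie algebroids, the situation is by now well understood. Mackenzie \cite{Mac} gave a cohomological obstruction in the transitive case. Crainic and Fernandes \cite{CF}, working with the groupoid of Lie algebroid paths modulo homotopy (see also \cite{CaF,Sev}), proved that integrability is equivalent to the locally uniform discreteness of the \emph{monodromy groups}. For transitive Lie algebroids, Meinrenken \cite{Mei} described these groups by a clutching construction and built the integration directly from holonomies. Antonini and Giannotta \cite{AG} verified that the three forms of the obstruction agree.

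Much less is known about Banach Lie algebroids, where both phenomena are present. The Lie functor for Banach Lie groupoids was constructed by Belti\c{t}\u{a}, Goli\'nski, Jakimowicz and Pelletier \cite{BGJP}. Pelletier and Schmeding \cite{PS} studied homotopies of Lie algebroid paths, assuming the existence of connections and of smooth partitions of unity. Very recently, Shaltut \cite{Sh} proved that Banach Lie algebroids over paracompact manifolds integrate to \emph{local} Lie groupoids. To our knowledge, no criterion for global integrability has been available, even in the transitive case. The aim of this article is to give one, for arbitrary Banach Lie algebroids.

The finite-dimensional arguments use several tools that are now missing. The construction in \cite{Mei} starts from a splitting of the anchor $\az\colon A\to TM$, but a surjection of Banach spaces need not split. The one in \cite{CF} uses connections and extensions of sections along paths, but there may be no bump functions. More seriously, the monodromy groups are defined by restricting $A$ to its orbits, and these are known to be manifolds only under additional hypotheses, such as complemented kernels of the anchor \cite{Pel}. Example \ref{ex:orbit} below shows that an orbit can indeed fail to be a manifold, already for an affine action of a nilpotent Lie algebra.

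Here is an outline of our approach. The Lie algebroid paths of class $L^1$ form a Banach manifold $\cP$. On the submanifold $\cP_m$ of paths starting at $m\in M$, there is a canonical $A$-valued 1-form $\theta$ satisfying a Maurer-Cartan equation; its kernel is the foliation by homotopy classes. We show that the loops $\Omega_m\subset\cP_m$ always form a manifold, on which $\theta$ restricts to a flat connection with values in the isotropy Lie algebra $\h_m=\ker(\az_m)$. The orbit $\cO$ through $m$ is given the quotient topology from the end point map $\cP_m\to\cO$. Using a non-convex selection argument, we prove that this map is a Serre fibration. If $\h_m$ is enlargeable, with simply connected Lie group $\wt{H}_m$, the holonomy of $\theta$ hence gives a homomorphism
\[ \delta_A\colon \pi_2(\cO,m)\cong\pi_1(\Omega_m)\to \on{Cent}(\wt{H}_m).\]
Its image is the monodromy group $\Lambda_m$. In finite dimensions, this is the group considered in \cite{CF,Mei}.
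\medskip

\noindent{\bf Theorem.} A Banach Lie algebroid $A\Ra M$ integrates to a Banach Lie groupoid if and only if all $\h_m$ are enlargeable, and the zero section has an open neighborhood $N\subset A$ such that, for all $m$,
\[ \xi\in N\cap\h_m,\ \ \exp(\xi)\in\Lambda_m\ \ \Longrightarrow\ \ \xi=0.\]
It is enough to have these two properties for $m$ in a dense subset of $M$. If $A$ is transitive and $M$ is connected, then $A$ is integrable if and only if, at a single point $m$, the Lie algebra $\h_m$ is enlargeable and $\Lambda_m$ is discrete.
\medskip

See Theorems \ref{th:main} and \ref{th:transitive}. As applications, we obtain the integrability of actions of enlargeable Lie algebras, of subalgebroids of integrable Lie algebroids, and of Lie algebroids whose isotropy has trivial center on a dense set. On the other hand, families of enlargeable Lie algebras need not be integrable, and neither do transitive Lie algebroids over $S^2$ with enlargeable isotropy. Neither of these two failures occurs in finite dimensions.

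The plan of realizing the integration as the leaf space of a foliation on a path space, with charts given by transversals and controlled by a lower bound on periods, is that of Crainic-Fernandes \cite{CF}. On paths that are constant in a local trivialization, $\theta$ reduces to the form used for local integration by Cabrera-M\u{a}rcu\c{t}-Salazar \cite{CMS} and by Shaltut \cite{Sh}, who also derives its Maurer-Cartan equation in coordinates. Measurable Lie algebroid paths appear in Grabowski-J\'o\'zwikowski \cite{GJ}. The selection argument is modeled on Michael's treatment of paraconvex sets \cite{Mic}, and the step from local lifts to the fibration property is familiar from control theory \cite{BL,DR}.

\section{Reminders on Banach Lie algebroids and Lie groupoids}\label{sec:basics}
\subsection{Manifolds and foliations}
All manifolds and vector bundles are smooth and modeled on real Banach spaces; see \cite{Lang}. Manifolds are Hausdorff, with the exception of arrow spaces of groupoids, but need not be paracompact. Submersions and subbundles are understood in the split sense. By contrast, a \emph{submanifold} is a subset given in suitable charts by a closed subspace, which need not be complemented. A map into a submanifold is smooth if it is smooth as a map into the ambient manifold. A surjective submersion with connected fibers is bijective on $\pi_0$ and surjective on $\pi_1$, as one sees by lifting paths piecewise and joining the pieces inside fibers.

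By the Frobenius theorem \cite[Chapter VI]{Lang}, an involutive subbundle $\F\subset TP$ defines a foliation of $P$. We write $a\sim a'$ if $a,a'$ are in the same leaf. A \emph{transversal} is a smooth map $\psi\colon Q\to P$ whose differential induces isomorphisms $T_qQ\to T_{\psi(q)}P/\F_{\psi(q)}$ for all $q$. If this holds at one point, it holds nearby.

\begin{lemma}\label{lem:foliation}
Let $\psi\colon Q\to P$ be a transversal, and $a\sim\psi(q)$. Then there is a submersion $p$ from an open neighborhood of $a$ to $Q$, with $p(a)=q$ and $\ker(Tp)=\F$, such that $a'\sim\psi(p(a'))$ for all $a'$ in its domain.
\end{lemma}
\begin{proof}
Consider foliation charts $P'\times P''$, with plaques $P'\times\{z''\}$. For $a=\psi(q)$, compose the projection to $P''$ with a local inverse of $Q\to P''$. If $p$ works at a point $(z_0',z_0'')$ of some chart, then $(z',z'')\mapsto p(z_0',z'')$ works at every point of its plaque. Any two points of a leaf are joined by a chain of plaques.
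\end{proof}

\subsection{Lie algebroids}
By a \emph{chart} for a vector bundle $A\to M$ we mean a trivialization $A|_U=U\times E$, where $U\subset M$ is identified with an open subset of a Banach space $V$. A \emph{Banach Lie algebroid} $A\Ra M$ is a vector bundle with a bundle map $\az\colon A\to TM$ and a Lie bracket on its sheaf of sections, which in every chart has the form
\begin{equation}\label{eq:bracket}
[\sigma,\tau]=D\tau(\az\sigma)-D\sigma(\az\tau)+C(\sigma,\tau).
\end{equation}
Here $x\mapsto C_x$ is a smooth map from $U$ to the space of bounded skew-symmetric bilinear maps $E\times E\to E$. These are the \emph{first-order} Lie algebroids of \cite{Sh}. There are more exotic brackets satisfying the Leibniz rule, but they never arise from groupoids, even local ones \cite[Proposition 2.5]{Sh}, so nothing is lost by excluding them. As usual, the Jacobi identity implies that $\az$ preserves brackets. For constant sections $u,v,w\in E$, these two facts read as
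\begin{gather}
D\az(\az u)v-D\az(\az v)u=\az\, C(u,v),\label{eq:anchor}\\
\sum_{\rm cyclic}\Big(DC(\az u)(v,w)+C(u,C(v,w))\Big)=0.\label{eq:jacobi}
\end{gather}
In particular, $\h_m=\ker(\az_m)$ is a Banach Lie algebra with bracket $C_m$. We call $A$ \emph{transitive} if $\az$ is surjective. A \emph{morphism} $F\colon A\to A'$ is a bundle map, over some $f\colon M\to M'$, such that $\az'\circ F=Tf\circ\az$ and, in charts,
\begin{equation}\label{eq:morphism}
F\,C(u,v)=C'(Fu,Fv)+DF(\az u)v-DF(\az v)u.
\end{equation}
By \eqref{eq:bracket}, every change of charts is a morphism.

\subsection{Lie groupoids}
A \emph{Banach Lie groupoid} $G\rra M$ is a groupoid whose arrows form a possibly non-Hausdorff manifold, such that source and target $\sz,\tz$ are submersions and all structure maps are smooth. The source fibers are automatically Hausdorff: if a sequence $g_n\in\sz^{-1}(m)$ converges to both $g$ and $g'$, then the constant sequence $g_n^{-1}g_n$ converges to $g^{-1}g'$, and points of $G$ are closed.

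We put $\on{Lie}(G)=\ker(T\sz)|_M$, with anchor $T\tz$, and with the bracket obtained by extending local sections $\sigma$ to right-invariant vector fields $\sigma^R$. The same convention is used for Lie groups. Right translation defines the Maurer-Cartan form $\theta^R\colon\ker(T\sz)\to\on{Lie}(G)$. A Lie algebroid is \emph{integrable} if it is isomorphic to some $\on{Lie}(G)$.

Let $K$ be a Banach Lie group, and $\alpha$ a $\on{Lie}(K)$-valued 1-form on a manifold $Q$. The \emph{holonomy} of a piecewise smooth path $\lambda\colon\sI=[0,1]\to Q$ is $\Hol(\lambda)=g(1)$, where $g\colon\sI\to K$ solves $\theta^R(\dot g)=\alpha(\dot\lambda)$ with $g(0)=e$. It is multiplicative under concatenation. If $d\alpha(X,Y)+[\alpha(X),\alpha(Y)]=0$, then $\alpha$ is locally a pullback of $\theta^R$ by the Frobenius theorem, and so $\Hol$ is defined on the fundamental groupoid of $Q$.

\section{The manifold of Lie algebroid paths}
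From now on, $A\Ra M$ is a Banach Lie algebroid. The facts about differential equations used below are collected in Appendix \ref{app:A}.

\subsection{Paths}
An \emph{$A$-path} is a continuous path $\gamma\colon\sI\to M$ together with a section $a$ of $A$ along $\gamma$, defined almost everywhere, with the following property. If $U\times E$ is a chart and $J$ a compact interval with $\gamma(J)\subset U$, then the $E$-component $u$ of $a|_J$ lies in the Bochner space $L^1(J,E)$, and $\gamma|_J$ is an indefinite integral of $\az_\gamma u$. We call $u$ the \emph{control} of $a$ in this chart. Let $\cP$ be the set of $A$-paths, and put $\sz(a)=\gamma(0)$, $\tz(a)=\gamma(1)$.

Choose a subdivision of $\sI$ into consecutive intervals $J_1,\ldots,J_n$, and charts $U_i\times E_i$. By Lemma \ref{lem:ode}, the map
\begin{equation}\label{eq:coordinates}
a\mapsto(\gamma(0),u_1,\ldots,u_n)\in U_1\times\prod_i L^1(J_i,E_i)
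\end{equation}
is a bijection from the set of $A$-paths with $\gamma(J_i)\subset U_i$ onto an open subset. For any other chart $U\times E$ and interval $J$, the condition $\gamma(J)\subset U$ is open in these coordinates, and
\begin{equation}\label{eq:local}
(\gamma|_J,u)\in C(J,U)\times L^1(J,E)
\end{equation}
depends smoothly on them, since $u=F_\gamma u_i$ on $J\cap J_i$ for a transition function $F$. Thus $\cP$ is a Banach manifold. Continuity or smoothness of a map into $\cP$ may be tested on the expressions \eqref{eq:local}, for finitely many intervals covering $\sI$. The map $\tz$ is smooth, and $\sz$ is a submersion. We write $\cP_m=\sz^{-1}(m)$, and denote the zero path at $m$ by $0_m$.

The \emph{reverse} of $a$ is $\ol{a}(t)=-a(1-t)$. If $\sz(a')=\tz(a)$, the \emph{concatenation} $a'*a$ equals $2a(2t)$ for $t<\frac12$ and $2a'(2t-1)$ for $t>\frac12$. Both operations are smooth, and so is the map of path spaces induced by a morphism. Finally, given coordinates \eqref{eq:coordinates} around $a$, and $x$ close to $\sz(a)$, we let $a^x$ be the path starting at $x$ with the same controls as $a$.

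\subsection{The Maurer-Cartan form}
Let $X\in T_a\cP_m$, and write $X\gamma$, $Xu$ for the derivatives of \eqref{eq:local} in the direction $X$. Define a continuous section $b=b_X$ of $A$ along $\gamma$ by solving
\begin{equation}\label{eq:b}
\dot b=Xu-C_\gamma(u,b),\qquad b(0)=0
\end{equation}
successively in the charts $U_i\times E_i$, and put
\[ \theta(X)=b_X(1)\in A_{\tz(a)}.\]

\begin{proposition}\label{prop:mc}
The section $b_X$ is independent of the choice of charts, and $\theta\colon\ker(T\sz)\to A$ is a smooth bundle map over $\tz$. Furthermore:
\begin{enumerate}
\item $\az(b_X)=X\gamma$. In particular, $\az\circ\theta=T\tz$.
\item $\theta$ is natural with respect to morphisms of Lie algebroids.
\item For any chart $U\times E$, the $E$-valued 1-form $\theta$ on $\cP_m\cap\tz^{-1}(U)$ satisfies
\begin{equation}\label{eq:mc}
d\theta(X,Y)+C_\tz(\theta(X),\theta(Y))=0.
\end{equation}
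\item On each fiber, $\theta$ has a bounded right inverse.
\end{enumerate}
\end{proposition}
\begin{proof}
By Lemma \ref{lem:ode}, the operators $X\mapsto b_X|_{J_i}\in C(J_i,E_i)$ are bounded, and depend smoothly on $a$.

(a) Differentiating $\dot\gamma=\az u$ in the direction $X$, and using \eqref{eq:b} and \eqref{eq:anchor}, we find
\begin{align*}
\tfrac{d}{dt}(X\gamma)&=D\az(X\gamma)u+\az(Xu),\\
\tfrac{d}{dt}(\az b)&=D\az(\az u)b+\az(Xu)-\az\,C(u,b)=D\az(\az b)u+\az(Xu).
\end{align*}
So $X\gamma$ and $\az b$ solve the same linear equation, and both vanish at $t=0$.

(b) Let $F$ be a morphism, and put $u'=F_\gamma u$, $b'=F_\gamma b$. By (a) and \eqref{eq:morphism},
\[ \dot b'-Xu'=DF(\az u)b-DF(\az b)u-F\,C(u,b)=-C'(u',b').\]
This proves naturality, and also the independence of charts.

(c) Let $X,Y$ be constant vector fields in coordinates on $\cP_m$. Put $b=b_X$, $c=b_Y$, and
\[ R=Xc-Yb+C(b,c).\]
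By (a) and \eqref{eq:morphism}, a change of charts $F$ replaces $R$ with $FR$. Hence $R$ is a well-defined continuous section along $\gamma$. It vanishes at $t=0$, and $R(1)$ is the left hand side of \eqref{eq:mc}. From \eqref{eq:b} and (a),
\begin{align*}
\tfrac{d}{dt}Xc&=XYu-DC(\az b)(u,c)-C(Xu,c)-C(u,Xc),\\
\tfrac{d}{dt}Yb&=YXu-DC(\az c)(u,b)-C(Yu,b)-C(u,Yb),\\
\tfrac{d}{dt}C(b,c)&=DC(\az u)(b,c)+C\big(Xu-C(u,b),c\big)+C\big(b,Yu-C(u,c)\big).
\end{align*}
In $\dot R$, all terms with derivatives of $u$ cancel. Applying \eqref{eq:jacobi} to $u,b,c$, the remaining terms give $\dot R=-C(u,R)$. Therefore $R=0$.

(d) Let $\chi\ge0$ be a smooth function with integral $1$, supported in the interior of the last interval $J_n$. For $w\in E_n$, let $X_w$ be the vector $(0,\ldots,0,\chi w)$ in the coordinates \eqref{eq:coordinates}. Then
\[ \theta(X_w)=\int\chi(t)\,\Psi_t w\ dt,\]
where $\Psi_t$ is the solution operator of $\dot b=-C(u,b)$ from time $t$ to time $1$. Since $\Psi_t\to 1$ in norm as $t\to1$, the map $w\mapsto\theta(X_w)$ is invertible if the support of $\chi$ is close to $1$.
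\end{proof}

Equation \eqref{eq:b} is invariant under affine changes of time. This gives two rules for a variation $X'*X\in\ker(T\sz)$ of a concatenation $a'*a$. First,
\begin{equation}\label{eq:rule1}
\theta(X)=0\ \ \Longrightarrow\ \ \theta(X'*X)=\theta(X').
\end{equation}
Second, if $X'$ moves the initial point of $a'$ but fixes its controls, then
\begin{equation}\label{eq:rule2}
\theta(X'*X)=\Psi\,\theta(X),
\end{equation}
where $\Psi$ is the invertible operator obtained by solving $\dot b=-C(u',b)$ along $a'$, in the chosen charts. For a zero path in a single chart, $\Psi=1$.

\subsection{Homotopies}
By parts (d) and (c) of Proposition \ref{prop:mc},
\[ \F=\ker(\theta)\subset\ker(T\sz)\]
is an involutive subbundle of $T\cP$. Paths in the same leaf are called \emph{homotopic}. By part (a), they have the same end points. A map $\psi$ into $\cP_m$ is a transversal for the foliation of $\cP_m$ if and only if $\psi^*\theta$ is pointwise invertible. A map $\psi(x,v)$ with $\sz(\psi(x,v))=x$ is a transversal in $\cP$ if and only if each $\psi(x,\cdot)$ is a transversal in $\cP_x$.

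\begin{proposition}\label{prop:groupoid}
The set $G(A)=\cP/\!\sim$ is a groupoid over $M$, with product $[a'][a]=[a'*a]$, units $[0_m]$, and inverse $[a]^{-1}=[\ol{a}]$.
\end{proposition}
\begin{proof}
The product is well-defined by \eqref{eq:rule1}. The inverse is well-defined because, for $X\in\F$, the section $b_X(1-t)$ solves \eqref{eq:b} for the reversed variation.

We claim that every $a_0\in\cP_m$ is homotopic to a path that is smooth as a map $\sI\to A$, and vanishes near $\p\sI$. Work in coordinates \eqref{eq:coordinates}, with $X_w$ as in the previous proof. For small $w$, the map $w\mapsto a_0+X_w$ is a transversal in $\cP_m$. Let $p$ be given by Lemma \ref{lem:foliation}, with $p(a_0)=0$. By the implicit function theorem, for every $a\in\cP_m$ close to $a_0$ there is a $w$ with $p(a+X_w)=0$, hence $a+X_w\sim a_0$. The claim follows by choosing $a$ with smooth controls supported in the interiors of the $J_i$.

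For such representatives, each of the groupoid axioms is a statement of the form $\tau_0^*a\sim\tau_1^*a$. Here $a$ is a smooth $A$-path, $\tau_0,\tau_1\colon\sI\to\sI$ are continuous piecewise affine maps agreeing on $\p\sI$, and $\tau^*a=\dot\tau\cdot(a\circ\tau)$. Put $\tau_s=(1-s)\tau_0+s\tau_1$. Then $s\mapsto\tau_s^*a$ is a smooth curve in $\cP$, and the solution of \eqref{eq:b} for its velocity is $(\tau_1-\tau_0)\cdot(a\circ\tau_s)$. This vanishes at $t=1$, so the curve lies in a leaf.
\end{proof}

\subsection{Constant controls}
Fix a chart $U\times E$ around $m$. Let $\ez(x,v)$ be the $A$-path starting at $x\in U$ with constant control $v\in E$, and let $\phi(x,v)=\tz(\ez(x,v))$ be its end point. These maps are defined and smooth near $U\times\{0\}$. Put
\[ \omega_{x,v}=\theta\circ\p_v\ez(x,v)\colon E\to E.\]
By \eqref{eq:b} and Proposition \ref{prop:mc}(a),
\begin{equation}\label{eq:omega}
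\omega_{x,0}=1,\qquad \p_v\phi(x,v)=\az_{\phi(x,v)}\circ\omega_{x,v}.
\end{equation}
For any $\xi\in\h_x$, the path $\ez(x,\xi)$ is the constant map $\sI\to A$ with value $\xi$. It does not depend on the chart, and will be denoted $\ez(\xi)$. The next lemma is a form of the period bound for Lipschitz vector fields; cf.\ \cite{Yor}.

\begin{lemma}\label{lem:period}
There are an open neighborhood $U_0$ of $m$ and an open ball $B\subset E$ around $0$ such that $\ez\colon U_0\times B\to\cP$ is a transversal, and such that, for $(x,v)\in U_0\times B$,
\[ \phi(x,v)=x\ \ \Longleftrightarrow\ \ v\in\h_x.\]
\end{lemma}
\begin{proof}
Choose a convex neighborhood of $m$ on which $\|D\az\|\le L$. Take $U_0,B$ so small that the base paths $\gamma$ of all $\ez(x,v)$ stay in this neighborhood, that $\omega_{x,v}$ is invertible, and that $L\|v\|<1$. If $\gamma(1)=\gamma(0)$, then
\[ \dot\gamma(t)=\int_0^1\big(\az_{\gamma(t)}v-\az_{\gamma(t')}v\big)\,dt'.\]
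Hence $\max\|\dot\gamma\|\le L\|v\|\max\|\dot\gamma\|$, which forces $\az_xv=\dot\gamma(0)=0$. The converse is clear.
\end{proof}

We call $U_0\times B\subset A$ a \emph{standard neighborhood} at $m$. It remains one if $U_0$ and $B$ are shrunk.

\section{The topology of orbits}
\subsection{Orbits and loop spaces}
The \emph{orbit} through $m$ is the set $\cO=\tz(\cP_m)$, with the quotient topology. If $a$ is an $A$-path from $m$ to $y$, then $a'\mapsto a'*a$ is a continuous map $\cP_y\to\cP_m$ commuting with $\tz$. Hence the topology does not depend on the choice of $m\in\cO$. Let
\[ \Omega_m=\cP_m\cap\tz^{-1}(m).\]
Fix a standard neighborhood $U_0\times B$ at $m$, and write $\phi_m=\phi(m,\cdot)$.

\begin{proposition}\label{prop:open}
The map $\phi_m\colon B\to\cO$ is continuous and open. The subset $\Omega_m\subset\cP_m$ is a submanifold.
\end{proposition}
\begin{proof}
Continuity is clear. Suppose $a\in\cP_m$ and $v\in B$ satisfy $\tz(a)=\phi_m(v)$. By \eqref{eq:rule1},
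\[ \psi\colon B\to\cP_m,\qquad w\mapsto\ez(m,w)*\big(\ol{\ez(m,v)}*a\big)\]
is a transversal, and $\psi(v)\sim a$. Lemma \ref{lem:foliation} gives a submersion $p$ from a neighborhood of $a$ to $B$, with $p(a)=v$ and $\tz=\phi_m\circ p$. It follows that $\tz^{-1}(\phi_m(B'))$ is open in $\cP_m$ whenever $B'\subset B$ is open. For $a\in\Omega_m$ and $v=0$, Lemma \ref{lem:period} shows that $\Omega_m$ coincides near $a$ with $p^{-1}(\h_m)$.
\end{proof}

In finite dimensions, $\phi_m$ is a submersion to the leaf through $m$, so our topology is the usual leaf topology. If $A$ is transitive, then $\phi_m\colon B\to M$ has surjective differentials by \eqref{eq:omega}, and a $C^1$-map with this property is open by the theorem of Graves \cite{Gr}. In this case the orbits are therefore the components of $M$, with their given topology. In general, however, orbits are not integral manifolds of $\az(A)$.

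\begin{example}\label{ex:orbit}
Let $\sX$ be the $\ell^1$-sum of the spaces $(\R^n,\|\cdot\|_\infty)$, $n\ge1$. Regard each $\R^n$ as an ideal in the algebra $c_0$ of null sequences. Then $\sX$ is a $c_0$-module, and summation is a surjective module map $q\colon\sX\to c_0$. Let $\g=\sX\times\ker(q)$ and $M=c_0\times\sX$, and put
\begin{align*}
C\big((v,k),(v',k')\big)&=\big(0,\ q(v)v'-q(v')v\big),\\
\az_{(x,y)}(v,k)&=\big(q(v),\ k+xv\big).
\end{align*}
Equations \eqref{eq:anchor} and \eqref{eq:jacobi} hold, so $A=M\times\g$ is a Lie algebroid. The function $q(y)-\frac12x^2$ is constant along $A$-paths, hence it vanishes on the orbit $\cO$ of the origin. The range of $\az_0$ is $c_0\times\ker(q)$.

We claim that there is no smooth map from a Banach manifold to $M$, with image in $\cO$, whose differential at some pre-image of the origin is a bijection onto $c_0\times\ker(q)$. Otherwise, we would obtain a smooth germ $(f_1,f_2)\colon(c_0,0)\to(M,0)$ with differential $x\mapsto(x,0)$ and with $q\circ f_2=\frac12f_1^2$. The bounded bilinear map $S=D^2f_2(0)$ would satisfy $qS(x,x')=xx'$. Let $\epsilon_i\in c_0$ be the unit vectors, and $y_i=S(\epsilon_i,\epsilon_i)$. For any signs $s_i$, a finite sum $\sum s_iy_i$ is the average of $S(\sum r_is_i\epsilon_i,\sum r_i\epsilon_i)$ over all signs $r_i$, so it has norm at most $\|S\|$. Hence $y_i\to0$ weakly. An $\ell^1$-sum of finite-dimensional spaces has the Schur property, so $y_i\to0$ in norm. This contradicts $q(y_i)=\epsilon_i$.
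\end{example}

\subsection{Local lifts}
We need a substitute for local sections of $\phi_m$. The key observation is that the fibers of $\phi_m$ are convex up to an error of second order. This allows us to run the iteration from \cite{Mic}. Let $B_r\subset E$ be the open ball of radius $r$ around $0$.

\begin{lemma}\label{lem:convex}
There are constants $\rho,k>0$, with $B_\rho\subset B$, having the following property. If $v_1,\ldots,v_l\in B_\rho$ lie in one fiber of $\phi_m\colon B\to\cO$ and have mutual distances at most $d$, then all their convex combinations have distance at most $kd^2$ from this fiber.
\end{lemma}
\begin{proof}
Let $\mu(v,w)$ be the image of $v$ under the time one flow of the vector field $z\mapsto\omega_{m,z}^{-1}w$ on $B$. By \eqref{eq:omega}, this vector field is $\phi_m$-related to $\az(w)$, so
\[ \phi_m(\mu(v,w))=\phi(\phi_m(v),w).\]
Restrict $\mu$ to a product of small balls, on which $(\phi_m(v),w)\in U_0\times B$ and the second derivative of $\mu$ is bounded. Lemma \ref{lem:period} and Taylor's formula give
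\begin{gather}
\phi_m(\mu(v,w))=\phi_m(v)\ \ \Longleftrightarrow\ \ w\in\h_{\phi_m(v)},\label{eq:fiber}\\
\|\mu(v,w)-v-\p_w\mu(v,0)w\|\le k_0\|w\|^2\label{eq:taylor}
\end{gather}
for some $k_0>0$. Since $\mu(v,0)=v$ and $\p_w\mu(0,0)=1$, the inverse function theorem provides $\rho>0$ such that any $v,v'\in B_\rho$ satisfy $v'=\mu(v,w)$ for some $w$ with $\|w\|\le2\|v'-v\|$.

Write $v_i=\mu(v_1,w_i)$ with $\|w_i\|\le2d$. By \eqref{eq:fiber}, all $w_i$ lie in the linear subspace $\h_{\phi_m(v_1)}$. So does any convex combination $w=\sum\chi_iw_i$, and hence $\mu(v_1,w)$ is in the given fiber. By \eqref{eq:taylor}, its distance from $\sum\chi_iv_i$ is at most $8k_0d^2$.
\end{proof}

\begin{proposition}\label{prop:lift}
There is an open neighborhood $W\subset\cO$ of $m$ such that every continuous map $f\colon Z\to W$ from a compact metric space is of the form $\phi_m\circ v$, with $v\colon Z\to B$ continuous.
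\end{proposition}
\begin{proof}
Choose $r>0$ with $2r<\rho$ and $36kr\le1$. Put $W=\phi_m(B_r)$ and $r_n=2^{-n}r$. For $z\in Z$, let $S_z\subset B$ be the fiber of $\phi_m$ over $f(z)$. Since $\phi_m$ is open, the set of $z$ with $\dist(q,S_z)<\varepsilon$ is open, for all $q\in E$ and $\varepsilon>0$. Starting with $v_0=0$, we construct continuous maps $v_n\colon Z\to E$ such that
\[ \dist(v_n(z),S_z)<r_n,\qquad \|v_{n+1}(z)-v_n(z)\|\le r_n.\]
Suppose $v_n$ is given, and note that $\|v_n\|\le2r-2r_n$. The open sets
\[ Z_q=\{z\,|\ \|q-v_n(z)\|<r_n,\ \ \dist(q,S_z)<r_n/4\},\qquad q\in E,\]
cover $Z$. Choose a partition of unity $\chi_i$ subordinate to a finite subcover $Z_{q_i}$, and put $v_{n+1}=\sum\chi_iq_i$. Then $\|v_{n+1}-v_n\|\le r_n$. Given $z$, pick $q_i'\in S_z$ with $\|q_i'-q_i\|<r_n/4$, for each $i$ with $\chi_i(z)\ne0$. These points are within $5r_n/4$ of $v_n(z)$. Hence they lie in $B_\rho$, and have mutual distances less than $3r_n$. By Lemma \ref{lem:convex},
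\[ \dist(v_{n+1}(z),S_z)<r_n/4+9kr_n^2\le r_{n+1}.\]
The $v_n$ converge uniformly to a map $v$ with values in $B$, and $v(z)\in S_z$ since $S_z$ is closed in $B$.
\end{proof}

\subsection{The path fibration}
\begin{theorem}\label{th:fibration}
The space $\cP_m$ is contractible, and $\tz\colon\cP_m\to\cO$ is a Serre fibration. Consequently,
\[ \pi_{i+1}(\cO,m)\cong\pi_i(\Omega_m,0_m),\qquad i\ge0.\]
For $i=0$, the component of $a\in\Omega_m$ corresponds to the class of its base path.
\end{theorem}
\begin{proof}
For $r\in\sI$, let $a_r$ be the path which agrees with $a$ up to time $r$ and is zero afterwards, with base path $\gamma(\min(t,r))$. Its controls are $1_{[0,r]}u$, so $(a,r)\mapsto a_r$ is continuous. This contracts $\cP_m$ to $0_m$. It also shows that $r\mapsto a_r$ is a lift of the base path of $a$, which will give the last assertion.

Being a Serre fibration is a local property over the base. So let $W$ be the neighborhood of some $y\in\cO$ given by Proposition \ref{prop:lift}, with corresponding map $\phi_y\colon B\to\cO$. Let $Z$ be a cube, $f\colon Z\times\sI\to W$ a continuous map, and $a\colon Z\to\cP_m$ a lift of $f(\cdot,0)$. Write $f=\phi_y\circ v$ with $v$ continuous. For $(z,r)\in Z\times\sI$, let $q\colon\sI\to B$ be the line segment from $v(z,0)$ to $v(z,r)$. By \eqref{eq:omega}, the base path $\phi_y\circ q$ and the control $\omega_{y,q}\dot q$ define an $A$-path $\ell(z,r)$ from $f(z,0)$ to $f(z,r)$. It depends continuously on $(z,r)$, and its control vanishes for $r=0$.

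Let $\hat f(z,r)$ be the path obtained by running through $a(z)$ during $[0,1-r/2]$ and through $\ell(z,r)$ during $[1-r/2,1]$, using affine changes of time. In particular, $\hat f(z,0)=a(z)$. The base path of $\hat f(z,r)$ depends continuously on $(z,r)$. So do its controls: affine changes of time act isometrically and strongly continuously on $L^1(\R,E)$, and the $L^1$-norm of the control of $\ell(z,r)$ tends to zero as $r\to0$. Hence $\hat f$ is the required lift of $f$.
\end{proof}

\section{Integration of Banach Lie algebroids}
\subsection{The monodromy groups}
By Proposition \ref{prop:mc}, the pullback of $\theta$ to the manifold $\Omega_m$ takes values in $\h_m$, and satisfies the Maurer-Cartan equation for this Lie algebra. Suppose $\h_m$ is enlargeable, and let $\wt{H}_m$ be the corresponding connected, simply connected Lie group. Then every path $\lambda$ in $\Omega_m$ has a holonomy $\Hol(\lambda)\in\wt{H}_m$, depending only on its homotopy class with fixed end points.

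\begin{definition}
The \emph{monodromy map} at $m$ is the homomorphism
\[ \delta_A\colon\pi_2(\cO,m)\cong\pi_1(\Omega_m,0_m)\xrightarrow{\ \Hol\ }\wt{H}_m.\]
Its image $\Lambda_m$ is the \emph{monodromy group}. Let $S\subset M$ be a set of points with enlargeable isotropy. The monodromy groups are \emph{locally uniformly discrete over $S$} if there is an open neighborhood $N\subset A$ of the entire zero section, such that no non-zero $\xi\in N\cap\h_m$ with $m\in S$ satisfies $\exp(\xi)\in\Lambda_m$.
\end{definition}

\begin{remark}
Let $a\,dt+b\,ds\colon T\sI^2\to A$ be a morphism, over a map $f$ taking $\p\sI^2$ to $m$, whose pullback to the three sides $s=0$, $s=1$, $t=0$ vanishes. For such a map, \eqref{eq:morphism} reduces to \eqref{eq:b}. Thus $s\mapsto a(s,\cdot)$ is a loop in $\Omega_m$, along which $\theta=b(s,1)ds$, and $\delta_A([f])$ is obtained by integrating the $\h_m$-valued path on the fourth side. Up to the orientation of $\sI^2$, this is how the monodromy map is defined in \cite{CF}. In finite dimensions our groups $\Lambda_m$ are therefore those of Crainic-Fernandes, and by \cite{AG} they are those of Meinrenken.
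\end{remark}

\begin{lemma}\label{lem:central}
Suppose $\h_m$ is enlargeable.
\begin{enumerate}
\item If $\xi\in\h_m$ satisfies $\ez(\xi)\sim0_m$, then $\exp(\xi)\in\Lambda_m$.
\item The group $\Lambda_m$ is contained in the center of $\wt{H}_m$.
\end{enumerate}
\end{lemma}
\begin{proof}
For the velocity of the curve $r\mapsto\ez(r\xi)$ in $\Omega_m$, the solution of \eqref{eq:b} is $b(t)=t\xi$. So $\theta$ pulls back to $\xi\,dr$, and the holonomy is $\exp(\xi)$. If $\ez(\xi)\sim0_m$, we can close up this curve by a path in a leaf. The latter lies in $\Omega_m$ and has trivial holonomy, proving (a).

For (b), let $\lambda$ be a piecewise smooth loop in $\Omega_m$ based at $0_m$, let $\xi\in\h_m$, and consider the square $(s,r)\mapsto\lambda(s)*\ez(r\xi)$ in $\Omega_m$. By \eqref{eq:rule1}, the sides $r=0,1$ have holonomy $\Hol(\lambda)$. By \eqref{eq:rule2}, the sides $s=0,1$ have holonomy $\exp(\xi)$. Hence $\Hol(\lambda)$ commutes with all $\exp(\xi)$, and these generate $\wt{H}_m$.
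\end{proof}

\subsection{Necessary conditions}
The first assertion of the following proposition is contained in \cite{BGJP}; it also comes out of our argument.

\begin{proposition}\label{prop:necessary}
Suppose $A=\on{Lie}(G)$. Then each isotropy group $H_m=\sz^{-1}(m)\cap\tz^{-1}(m)$ is a submanifold of $G$, and is a Banach Lie group with Lie algebra $\h_m$. The monodromy groups are locally uniformly discrete over $M$.
\end{proposition}
\begin{proof}
For $a\in\cP_m$, there is a unique path $g$ in the source fiber of $G$ over $m$, starting at the unit, such that $\tz\circ g=\gamma$ and $\theta^R(\dot g)=a$. Indeed, over a chart the equation reads as $\dot g=u(t)^R(g)$. By Lemma \ref{lem:ode}, it has a solution near any $t_0$ with $g(t_0)$ the unit at $\gamma(t_0)$, and this solution lies over $\gamma$ by uniqueness of base paths. Right translates of solutions are solutions, so finitely many of these patch together. Uniqueness holds since the source fiber is Hausdorff.

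Put $\sD(a)=g(1)$. By Lemma \ref{lem:ode}, applied in charts along $g$, the path $g$ depends smoothly on $a\in\cP_m$. The proof of Proposition \ref{prop:mc}(a) only used the relation $[\az(u),\az(v)]=\az\,C(u,v)$ for constant sections. Since $[u^R,v^R]=C(u,v)^R$, the same calculation gives $Xg=b_X^R(g)$. That is,
\begin{equation}\label{eq:D}
\sD^*\theta^R=\theta.
\end{equation}

The map $(x,v)\mapsto\sD(\ez(x,v))$ is the time one flow of $v^R$, applied to the unit at $x$. By the inverse function theorem, it takes a sufficiently small standard neighborhood $U_0\times B$ at $m$ diffeomorphically onto an open subset of $G$. By Lemma \ref{lem:period}, $H_m$ is given in this chart by $\{m\}\times(B\cap\h_m)$. Using right translations, it follows that $H_m$ is a submanifold of the source fiber, and hence a Lie group with Lie algebra $\h_m$.

By \eqref{eq:D}, the homomorphism $\wt{H}_m\to H_m$ takes the holonomy of a path $\lambda$ in $\Omega_m$ starting at $0_m$ to $\sD(\lambda(1))$. So its kernel contains $\Lambda_m$, and it takes $\exp(\xi)$ to $\sD(\ez(\xi))$. Let $N$ be the union of the standard neighborhoods just chosen. If $\xi\in N\cap\h_x$ and $\exp(\xi)\in\Lambda_x$, then $\sD(\ez(x,\xi))=\sD(\ez(x,0))$ in one of them, and therefore $\xi=0$.
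\end{proof}

\subsection{Construction of an integration}
\begin{theorem}\label{th:main}
For a Banach Lie algebroid $A\Ra M$, the following are equivalent:
\begin{enumerate}
\item $A$ is integrable.
\item All $\h_m$ are enlargeable, and the monodromy groups are locally uniformly discrete over $M$.
\item There is a dense subset $S\subset M$ such that $\h_m$ is enlargeable for $m\in S$, and the monodromy groups are locally uniformly discrete over $S$.
\item The zero section has an open neighborhood $N\subset A$ such that, for all $m\in M$, no non-zero $\xi\in N\cap\h_m$ satisfies $\ez(\xi)\sim0_m$.
\end{enumerate}
In this case, $G(A)$ is a source-simply connected Banach Lie groupoid integrating $A$, the quotient map $\cP\to G(A)$ is a submersion, and the isotropy groups $H_m$ of $G(A)$ fit into exact sequences
\begin{equation}\label{eq:exact}
1\to\wt{H}_m/\Lambda_m\to H_m\to\pi_1(\cO,m)\to1.
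\end{equation}
\end{theorem}
\begin{proof}
The implication (a)$\Ra$(b) is Proposition \ref{prop:necessary}, and (b)$\Ra$(c) is trivial.

Assume (c). Shrinking $N$, we may take it to be a union of standard neighborhoods. Let $(x,\xi)$ be a point in one of them, say $U_0\times B$, with $\ez(x,\xi)\sim0_x$. Lemma \ref{lem:foliation} gives a map $p$ from a neighborhood of $0_x$ in $\cP$ to $U_0\times B$, with $p(0_x)=(x,\xi)$. For $y$ close to $x$, we have $p(0_y)=(y,\xi(y))$ with $\ez(y,\xi(y))\sim0_y$. By Lemma \ref{lem:period}, $\xi(y)\in\h_y$. For $y\in S$, Lemma \ref{lem:central}(a) now implies $\xi(y)=0$. By continuity $\xi=0$, which proves (d).

For the rest of the proof, assume (d), and write $G=G(A)$.
\medskip

\noindent{\bf Injectivity near the units.}
Let $U_0\times B\subset N$ be a standard neighborhood at $m$. By (d) and Lemma \ref{lem:period},
\begin{equation}\label{eq:null}
(x,v)\in U_0\times B,\ \ \ez(x,v)\sim0_x\ \ \Longrightarrow\ \ v=0.
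\end{equation}
We claim that $(x,v)\mapsto[\ez(x,v)]$ is injective near $(m,0)$. Let $p=(\sz,p_2)$ be the map from a neighborhood of $0_m$ to $U_0\times B$ given by Lemma \ref{lem:foliation}, and define
\[ \kappa(x,v,v')=p_2\big(\ez(\phi(x,v),-v')*\ez(x,v)\big)\]
near $(m,0,0)$. On $\ker(T\sz)$, the maps $Tp_2$ and $\theta$ are fiberwise surjective with the same kernel, so they differ by an isomorphism. By \eqref{eq:rule1} and \eqref{eq:omega}, it follows that $\p_{v'}\kappa(m,0,0)$ is invertible. Hence $\kappa(x,v,\cdot)$ is injective on a fixed ball around $0$, for all $(x,v)$ close to $(m,0)$.

Suppose $\ez(x,v)\sim\ez(x,v')$. Then $\phi(x,v)=\phi(x,v')$, so $\ez(\phi(x,v),-v')$ is the reverse of $\ez(x,v')$, and the argument of $p_2$ is homotopic to $0_x$. By \eqref{eq:null}, $\kappa(x,v,v')=0$. For the same reason $\kappa(x,v,v)=0$. Thus $v=v'$, as claimed.
\medskip

\noindent{\bf Smoothness.}
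Given $a\in\cP$, choose a chart around $\tz(a)$ and put
\[ \psi_a(x,v)=\ez(\tz(a^x),v)*a^x.\]
By \eqref{eq:rule1}, this is a transversal on an open neighborhood $Q_a$ of $(\sz(a),0)$, and $\psi_a(\sz(a),0)\sim a$. For small $Q_a$, the induced map $[\psi_a]\colon Q_a\to G$ is injective. Indeed, $\psi_a(x,v)\sim\psi_a(x',v')$ gives $x=x'$, and after cancelling $[a^x]$ the previous step gives $v=v'$.

By Lemma \ref{lem:foliation}, the set of paths whose class lies in the image of $[\psi_a]$ is open. By injectivity, the map $a'\mapsto[\psi_a]^{-1}([a'])$ on this set agrees locally with the submersions $p$ from that lemma. In particular, the transition maps $[\psi_a]^{-1}\circ[\psi_{a'}]$ have open domains and are smooth. So $G$ is a possibly non-Hausdorff manifold, and $\cP\to G$ is a submersion whose differential has kernel $\F$. Using local sections of this submersion, the smoothness of all structure maps follows from that of the corresponding operations on paths. The source map is a projection in our charts, and the target map is its composition with the inversion. Thus $G$ is a Banach Lie groupoid.
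\medskip

\noindent{\bf The Lie algebroid.}
By \eqref{eq:mc}, contraction with vectors in $\F$ annihilates both $\theta$ and $d\theta$ on $\cP_m\cap\tz^{-1}(U)$. As the leaves are connected, $\theta$ descends to a fiberwise invertible map $\vartheta\colon\ker(T\sz)\to A$ on $G$, with $\az\circ\vartheta=T\tz$. It is smooth, being the pullback of $\theta$ under local sections, and it is right-invariant by \eqref{eq:rule1}. Use $\vartheta|_M$ to identify $\on{Lie}(G)$ with $A$ as anchored vector bundles. For local sections $\sigma,\tau$ we then have $\vartheta(\sigma^R)=\sigma\circ\tz$, and \eqref{eq:mc} gives
\[ \vartheta([\sigma^R,\tau^R])=\sigma^R(\tau\circ\tz)-\tau^R(\sigma\circ\tz)+C(\sigma,\tau)\circ\tz.\]
By \eqref{eq:bracket} this equals $[\sigma,\tau]\circ\tz$. Hence $G$ integrates $A$, with $\theta^R=\vartheta$.
\medskip

\noindent{\bf Source fibers and isotropy groups.}
The map from $\cP_m$ to the source fiber of $G$ is a surjective submersion with connected fibers. Since $\cP_m$ is contractible, the source fiber is connected and simply connected. The restriction $\Omega_m\to H_m$ over the submanifold $H_m$ is again a surjective submersion with connected fibers. By Theorem \ref{th:fibration}, passing to base paths therefore gives a group isomorphism $\pi_0(H_m)\cong\pi_1(\cO,m)$. Furthermore, $\pi_1(\Omega_m)$ surjects onto $\pi_1(H_m)=\ker(\wt{H}_m\to H_m)$. This surjection is the map $\Hol$, because $\theta^R$ pulls back to $\theta$. So the identity component of $H_m$ is $\wt{H}_m/\Lambda_m$, proving \eqref{eq:exact}.
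\end{proof}

\section{Transitive Lie algebroids and other applications}
\subsection{The transitive case}
A transitive Banach Lie algebroid need not be locally of the form $TU\times\h_m$. For instance, the anchor for the translation action of $\ell^\infty$ on $\ell^\infty/c_0$ has no bounded right inverse at any point. Nevertheless, the criterion from \cite{Mei} remains valid, once we add enlargeability.

\begin{theorem}\label{th:transitive}
Let $A\Ra M$ be a transitive Banach Lie algebroid over a connected manifold, and let $m\in M$. Then $A$ is integrable if and only if $\h_m$ is enlargeable and the image $\Lambda_m$ of
\[ \delta_A\colon\pi_2(M,m)\to\on{Cent}(\wt{H}_m)\]
is discrete. In this case, $G(A)$ is Hausdorff.
\end{theorem}
\begin{proof}
Recall that $\cO=M$ as topological spaces. The conditions are necessary by Proposition \ref{prop:necessary}. Conversely, suppose that they hold. By Lemmas \ref{lem:period} and \ref{lem:central}(a), there is a standard neighborhood $U_0\times B$ at $m$ such that
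\begin{equation}\label{eq:nullm}
v\in B,\ \ \ez(m,v)\sim0_m\ \ \Longrightarrow\ \ v=0.
\end{equation}
We will verify condition (d) of Theorem \ref{th:main} by conjugating loops back to $m$. Given $y\in M$, choose an $A$-path $a$ from $m$ to $y$, and a chart $U'\times E'$ around $y$. For small $w,v\in E'$, let
\[ x=\phi(y,w),\qquad x'=\phi(x,v),\qquad x''=\phi(x',-w),\]
and define, concatenating from right to left,
\[ \Gamma(w,v)=(\ol{a})^{x''}*\ez(x',-w)*\ez(x,v)*\ez(y,w)*a\ \in\cP_m.\]
If $\ez(x,v)\sim0_x$, then $x'=x$, $x''=y$, and $\Gamma(w,v)\sim0_m$. This applies in particular to $v=0$. Let $p$ be the map given by Lemma \ref{lem:foliation} for the transversal $\ez(m,\cdot)\colon B\to\cP_m$ and the point $\Gamma(0,0)$, and put $\kappa=p\circ\Gamma$. By \eqref{eq:rule1} and \eqref{eq:rule2}, the operator $\theta\circ\p_v\Gamma(0,0)$ is invertible, and hence so is $\p_v\kappa(0,0)$. Choose a ball $B'\subset E'$ around $0$ such that $\kappa(w,\cdot)$ is injective on $B'$ for all $w\in B'$.

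Now let $w,v\in B'$ with $\ez(x,v)\sim0_x$. By \eqref{eq:nullm} we have $\kappa(w,v)=0=\kappa(w,0)$, so $v=0$. For small $B'$, the set $\phi(y,B')\times B'$ is open in $A$, by transitivity. The union $N$ of these sets, over all $y$, satisfies (d).

Finally, suppose a sequence $g_n$ in $G(A)$ converges to both $g$ and $g'$. Then $h=g^{-1}g'$ is a limit of the units at the points $x_n=\sz(g_n)$, which converge to $x=\sz(g)$. As $\phi(x,\cdot)$ is open, $x_n=\phi(x,w_n)$ for large $n$, with $w_n\to0$. Conjugating by $[\ez(x,w_n)]$, we see that $h$ is a limit of the constant sequence $[0_x]$. Hence $g=g'$.
\end{proof}

\begin{remark}
Suppose in addition that the anchor has a splitting $j\colon TM\to A$. For a thin homotopy $f\colon\sI^2\to M$, the curvature of $j$ pulls back to zero, so $j\circ Tf$ is a morphism. Hence $\gamma\mapsto[j(\dot\gamma)]$ is a groupoid morphism from the groupoid $\on{Path}(M)$ of thin homotopy classes to $G(A)$. Through it, $\on{Path}(M)$ acts by conjugation on the groups $\sU_x=\wt{H}_x/\Lambda_x$. By \eqref{eq:exact}, the morphism $(\gamma,u)\mapsto[j(\dot\gamma)]u$ from the semi-direct product to $G(A)$ is surjective, and its kernel is a copy of the bundle $\on{Loop}^0(M)$ of contractible loops. We recover Meinrenken's description
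\[ G(A)=(\on{Path}(M)\ltimes\sU)/\on{Loop}^0(M).\]
\end{remark}

\subsection{Sufficient conditions}
In finite dimensions, the following statements include the integrability of actions (Dazord \cite{Daz}), of subalgebroids (Moerdijk-Mr\v{c}un \cite{MM}), and of Lie algebroids whose anchor is injective on a dense open set (Debord \cite{Deb}).

\begin{corollary}
A Banach Lie algebroid $A\Ra M$ is integrable in each of the following cases:
\begin{enumerate}
\item There is a morphism $F\colon A\to A'$ to an integrable Banach Lie algebroid, which is injective on every $\h_m$. (Its range need not be closed.)
\item $A=M\times\g$ is the Lie algebroid of an action of an enlargeable Banach Lie algebra $\g$.
\item The center of $\h_m$ is trivial for all $m$ in a dense subset $S\subset M$.
\end{enumerate}
\end{corollary}
\begin{proof}
By Proposition \ref{prop:mc}(b), morphisms preserve homotopy of paths. So if $N'\subset A'$ satisfies condition (d) of Theorem \ref{th:main}, then so does $F^{-1}(N')$. This proves (a), and (b) is the special case of the projection $M\times\g\to\g$.

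In case (c), the Lie algebras $\h_m$ with $m\in S$ are enlargeable, by (a) applied to their adjoint representations. Let $N$ be the union, over all charts, of the sets $\{(x,\xi)\,|\ \|C_x(\xi,\cdot)\|<1\}$. Suppose $m\in S$, $\xi\in N\cap\h_m$, and $\exp(\xi)\in\Lambda_m$. By Lemma \ref{lem:central}(b), the operator $T=\on{ad}_\xi$ satisfies $e^T=1$. Since $\|T\|<1$, the series $(e^T-1)/T$ defines an invertible operator. Hence $T=0$, and so $\xi=0$. This verifies condition (c) of Theorem \ref{th:main}.
\end{proof}

\subsection{Examples}
We end with two finite-dimensional results that do not carry over. Let $\mf{u}$ be the Lie algebra of the unitary group $\on{U}(\mathcal{H})$ of an infinite-dimensional separable Hilbert space, and write $i\R\subset\mf{u}$ for the scalars. By Kuiper's theorem \cite{Kui}, $\on{U}(\mathcal{H})$ is contractible. It is thus a simply connected group whose center is a circle, a fact already used in \cite{DL} to produce non-enlargeable Lie algebras.

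\begin{example}
In finite dimensions, every transitive Lie algebroid over $S^2$ is integrable. Indeed, $\Lambda_m$ is cyclic, and the identity component of $\on{Cent}(\wt{H}_m)$ is a vector group, so $\Lambda_m$ is discrete. Now let $\varpi\in\Omega^2(S^2)$, and consider $A=TS^2\times\mf{u}$ with the bracket
\[ [X+\xi,Y+\eta]=[X,Y]+\mathcal{L}_X\eta-\mathcal{L}_Y\xi+[\xi,\eta]+i\varpi(X,Y).\]
Let $f\colon(\sI^2,\p\sI^2)\to(S^2,m)$ be smooth and of degree one. The $A$-paths $(\p_tf(s,\cdot),0)$ form a loop generating $\pi_1(\Omega_m)$. For its velocity, the solution of \eqref{eq:b} is $(\p_sf,\beta)$ with $\p_t\beta=-i\varpi(\p_tf,\p_sf)$. Hence $\Lambda_m\subset\on{U}(\mathcal{H})$ is generated by the scalar $\exp(i\int_{S^2}\varpi)$. By Theorem \ref{th:transitive}, $A$ is integrable if and only if $\int_{S^2}\varpi\in2\pi\mathbb{Q}$.
\end{example}

\begin{example}
Smooth families of finite-dimensional Lie algebras are integrable, by Douady-Lazard \cite{DL}. Choose a closed complement to $i\R$ in $\mf{u}$. For $s\in\R$, let $R_s$ be the operator equal to $1$ on this complement and to $s$ on $i\R$. The brackets $C_s(\xi,\eta)=R_s[\xi,\eta]$ make $A=\R\times\mf{u}\Ra\R$ into a Lie algebroid with zero anchor. For $s\ne0$, the map $R_s\colon\mf{u}\to\h_s$ is an isomorphism of Lie algebras, while $\h_0$ is the Lie algebra of $\on{PU}(\mathcal{H})\times\R$. So all $\h_s$ are enlargeable, and all $\Lambda_s$ are trivial since the orbits are points. But for $s\neq 0$ the element $\xi_s=R_s(2\pi i)=2\pi is$ satisfies $\exp(\xi_s)=e$ in $\wt{H}_s$, and $\xi_s\to0$ as $s\to0$. By Theorem \ref{th:main}, $A$ is not integrable. Thus, in infinite dimensions, locally uniform discreteness is a genuine condition even when the monodromy groups are trivial.
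\end{example}

\begin{appendix}
\section{Differential equations with integrable controls}\label{app:A}
All differential equations with $L^1$ coefficients are understood in integrated form. Indefinite Bochner integrals obey the chain rule and the product rule, as one sees by approximating the integrands with continuous functions. Let $J$ be a compact interval, $t_0\in J$, and let $U$ be an open subset of a Banach space $V$. We write $L(E,V)$ for the space of bounded operators.

\begin{lemma}\label{lem:ode}
\begin{enumerate}
\item For $K\in L^1(J,L(V,V))$, the operator $b\mapsto b-\int_{t_0}^{\,\cdot}Kb$ on $C(J,V)$ is invertible, and its inverse depends smoothly on $K$.
\item Let $r\colon U\to L(E,V)$ be smooth. For $(x,u)\in U\times L^1(J,E)$, the equation
\[ \gamma(t)=x+\int_{t_0}^t r_{\gamma(t')}u(t')\,dt'\]
has at most one solution $\gamma\in C(J,U)$. The set of $(x,u)$ admitting a solution is an open neighborhood of $U\times\{0\}$, on which $\gamma$ depends smoothly on $(x,u)$. For arbitrary $(x,u)$, there is a solution on some neighborhood of $t_0$ in $J$.
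\end{enumerate}
\end{lemma}
\begin{proof}
The $n$-th power of the operator $b\mapsto\int_{t_0}^{\,\cdot}Kb$ has norm at most $\|K\|_{L^1}^n/n!$, so the Neumann series converges. This operator is a bounded linear function of $K$, and inversion is smooth. This proves (a).

Suppose two solutions in (b) agree at some time. On a short interval $J'$ around it,
\[ \sup_{J'}\|\gamma-\gamma'\|\le L\,\|u\|_{L^1(J')}\ \sup_{J'}\|\gamma-\gamma'\|,\]
where $L$ is a local Lipschitz constant for $r$. So the set where they agree is open and closed, which gives uniqueness. Composition with $r$ is a smooth map $C(J,U)\to C(J,L(E,V))$, since $J$ is compact, and integration against $u$ is a bounded bilinear operation. Hence $(x,u,\gamma)\mapsto\gamma-x-\int_{t_0}^{\,\cdot}r_\gamma u$ is smooth. Its derivative with respect to $\gamma$ is invertible by (a), so the implicit function theorem applies. For $u=0$, the constant path is a solution. The last assertion follows by replacing $u$ with $1_{J'}u$, for a small neighborhood $J'$ of $t_0$.
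\end{proof}
\end{appendix}

\end{document}
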